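\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\s}[1]{{}^*#1}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

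\begin{document}

\title[Finitely generated rings up to bi-interpretability]{Finitely generated commutative rings up to bi-interpretability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two finitely generated commutative rings are bi-interpretable with parameters. A complete invariant consists of one commensurability class of nilpotent rings of finite rank for each connected component of the space of non-maximal prime ideals. In particular, such a ring $A$ is bi-interpretable with arithmetic exactly when this space is nonempty and connected and $A\otimes\QQ$ has no nonzero nilpotent ideal of finite dimension. This corrects a criterion of Aschenbrenner, Kh\'elif, Naziazeno and Scanlon: the dual numbers over $\ZZ[x]$ \emph{are} bi-interpretable with arithmetic, although those over $\ZZ$ are not.
\end{abstract}

\maketitle

\section*{Introduction}

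\noindent
All infinite finitely generated commutative rings are mutually interpretable with $(\NN,{+},{\times})$, and hence with one another \cite{No,AKNS}. Bi-interpretability, which asks in addition that both composite interpretations be definably the identity, is much finer. Aschenbrenner, Kh\'elif, Naziazeno and Scanlon \cite{AKNS} studied one of its classes, that of arithmetic. Write $\Spec^\circ(A)$ for the space of non-maximal prime ideals of $A$, with the Zariski topology. Their main theorem asserts that a finitely generated commutative ring $A$ is bi-interpretable with $\NN$ precisely when $\Spec^\circ(A)$ is nonempty and connected and the nilradical of $A$ is killed by a positive integer.

Here we answer the general question: {\it when are two finitely generated commutative rings bi-interpretable with each other?}\/ The answer also shows that the condition of \cite{AKNS}, while sufficient, is not necessary.

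Let $A$ be a finitely generated commutative ring. The noetherian ring $A_\QQ=A\otimes\QQ$ has a largest nilpotent ideal of finite dimension over $\QQ$, which we call $V(A)$. It is the direct sum of its localizations at finitely many maximal ideals of $A_\QQ$, and these contract to points of $\Spec^\circ(A)$. Grouping the summands gives a decomposition $V(A)=\bigoplus_X V_X(A)$, indexed by the finitely many connected components $X$ of $\Spec^\circ(A)$. We set
$$F_X(A):=V_X(A)\cap(\text{image of $A$ in $A_\QQ$}).$$
This is a nilpotent ring without unit, possibly zero, whose additive group is torsion-free of finite rank. Two such rings are \emph{commensurable} if they have isomorphic subrings of finite index.

\begin{theorem*}
Two nonzero finitely generated commutative rings $A$ and $B$ are bi-interpretable if and only if there is a bijection $X\mapsto Y$ between the connected components of $\Spec^\circ(A)$ and those of $\Spec^\circ(B)$ such that $F_X(A)$ and $F_Y(B)$ are commensurable for every $X$.
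\end{theorem*}

\noindent
Taking $B=\ZZ$ gives:

\begin{cor*}
A finitely generated commutative ring $A$ is bi-interpretable with $\NN$ if and only if $\Spec^\circ(A)$ is nonempty and connected and $V(A)=0$.
\end{cor*}

\noindent
Thus $\ZZ[x,\epsilon]/(\epsilon^2)$ is bi-interpretable with $\NN$. Its nilradical is nonzero and torsion-free, so it is a counterexample to the main theorem of \cite{AKNS}. The error there lies in the construction of derivations on elementary extensions; we locate it at the end of Section~\ref{sec:rigid}. It does not affect the results of \cite{AKNS} on reduced rings, which we use, or those on quasi-finite axiomatizability. For rings of dimension one the two criteria agree, but the proof of necessity has to be replaced in that case too.

The proof of the theorem occupies Sections~\ref{sec:rigid}--\ref{sec:invariance} and rests on a dichotomy: a large elementary extension of a finitely generated domain $R$ carries a nonzero derivation vanishing on $R$ exactly when $R$ has characteristic zero and dimension one. In Section~\ref{sec:rigid} we prove the vanishing half, using the infinitesimal rigidity of the multiplication maps of an elliptic curve. In Section~\ref{sec:derivations} we construct many derivations of the nonstandard integers. In Section~\ref{sec:normal} we show that an infinite $A$ is bi-interpretable with a product of rings $\ZZ\oplus F$, one for each $X$, with $F$ commensurable with $F_X(A)$. In Section~\ref{sec:invariance} we recover the rings $F$ from a nilpotent group of automorphisms of an elementary extension.

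The idea of obstructing definability by automorphisms built from derivations is taken from \cite{AKNS}. The use of multiplication on an elliptic curve to define integers goes back to Denef \cite{Denef}, and our Wronskian computation is modeled on the proof of the Mason--Stothers inequality \cite{Mason}. Among later works, \cite{KMS} and \cite{Sohrabi} quote the criterion of \cite{AKNS} in its original form. Sohrabi \cite{Sohrabi} studies bi-interpretability with $\ZZ$ for not necessarily commutative rings with finitely generated additive group. Barone, Caro-Montoya and Naziazeno \cite{BCN} interpret arithmetic in indecomposable polynomial rings which need not be reduced; for finitely generated ones our corollary gives a bi-interpretation (Examples~\ref{ex:final}). We know of no earlier description of the remaining bi-interpretability classes.

\medskip
\noindent
Our classification contains the isomorphism problem for finite-dimensional commutative nilpotent $\QQ$-algebras. We leave its effective side open.

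\begin{question}
Can one decide from finite presentations of two commutative rings whether they are bi-interpretable?
\end{question}

\subsection*{Notations and conventions}
Rings are commutative and, except for nilpotent rings such as $F_X(A)$, have a unit. Adjoining a unit to $F$ gives the ring $\ZZ\oplus F$. We write ``f.g.''\ for ``finitely generated,'' and call a group or ring \emph{small} if it is additively torsion-free of finite rank. Dimension of rings is Krull dimension. Definitions and interpretations may use parameters, and $A\approx B$ means that $A$ and $B$ are bi-interpretable. Statements of \cite{AKNS} are numbered as in the version of October 2016.

\section{Preliminaries: Nilpotent Ideals}\label{sec:algebra}

\noindent
If $F$ is small, then $F/nF$ is finite for all $n\geq1$. Hence small nilpotent rings $F$, $F'$ are commensurable iff there are a $\QQ$-algebra isomorphism $\phi\colon F_\QQ\to F'_\QQ$ and an $n\geq 1$ with $n\phi(F)\subseteq F'$ and $nF'\subseteq\phi(F)$. In particular, commensurability is an equivalence relation.

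\begin{lemma}\label{lem:filtration}
Let $A$ be noetherian with nilradical $N$. There are ideals $0=I_0\subseteq\dots\subseteq I_m=N$ such that for each $j<m$ we have $I_{j+1}^2\subseteq I_j$, and $I_{j+1}/I_j$ embeds in a finite power of $A/\fp_j$ for some $\fp_j\in\Ass_A(N)$.
\end{lemma}
\begin{proof}
Suppose $M=N/I_j$ is nonzero and $\Ass(M)\subseteq\Ass(N)$. Take $\fp_j$ maximal in $\Ass(M)$, and let $I_{j+1}/I_j\neq0$ consist of the elements of $M$ killed by $\fp_j$. By maximality this module is torsion-free over $A/\fp_j$, so it embeds in a free one. As $N\subseteq\fp_j$, we get $I_{j+1}^2\subseteq I_j$. Multiplication by generators of $\fp_j$ embeds $N/I_{j+1}$ in a power of $M$, so $\Ass(N/I_{j+1})\subseteq\Ass(N)$. The process stops because $A$ is noetherian.
\end{proof}

\begin{lemma}\label{lem:EJ}
Let $A$ be f.g., with natural map $\iota\colon A\to A_\QQ$. There are ideals $E$ and $J$ of $A$ such that:
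\begin{enumerate}
\item $E$ is nilpotent, and $\iota$ maps it isomorphically onto a subring of finite index of $V(A)\cap\iota(A)$;
\item $V(A/nE)=0$ for all $n\geq1$;
\item $E\cap J=0$ and $A/J$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d\geq1$ kill the torsion ideal $\ker\iota$, and put $E=d\,\iota^{-1}(V(A))$. Then $E\cap\ker\iota=0$, which gives (1). We have $(A/nE)_\QQ=A_\QQ/V(A)$, so (2) follows from the maximality of $V(A)$. Let $\fa$ be the annihilator of $E$. Since $A/\fa$ embeds in a finite power of $E$, it has finite rank, and hence so does each $A/\fa^k$. By the Artin--Rees Lemma, $\fa^k\cap E\subseteq\fa E=0$ for some $k$. Define $J$ by letting $J/\fa^k$ be the torsion ideal of $A/\fa^k$. As $E$ is torsion-free, (3) holds.
\end{proof}

\begin{lemma}\label{lem:small}
Let $C$ be a nonzero small f.g.\ ring. Then $C=C_0[a^{-1}]$ for some subring $C_0$ which is a f.g.\ $\ZZ$-module and some $a\in C_0$ which is a unit of $C$.
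\end{lemma}
\begin{proof}
The ring $C_\red$ is torsion-free, and $K=(C_\red)_\QQ$ is a finite product of number fields. Let $\cO$ be the integral closure of $\ZZ$ in $K$. The f.g.\ ring $\widetilde C=\cO\cdot C_\red$ is a product of rings of $S$-integers, so by finiteness of class numbers $\widetilde C=\cO[b^{-1}]$ for some $b\in\cO\cap K^\times$. Take $m\geq1$ with $m\cO\subseteq C_\red$; then $m\widetilde C\subseteq C_\red$. Since $\widetilde C/m\widetilde C$ is finite, after replacing $b$ by a power we have $b^{\pm1}\in1+m\widetilde C\subseteq C_\red$. Any lift $a\in C$ of $b$ is a unit and is integral over $\ZZ$. If $x_1,\dots,x_r$ generate $C$, then the $a^kx_i$ are integral over $\ZZ$ for large $k$. Take $C_0=\ZZ[a,a^kx_1,\dots,a^kx_r]$.
\end{proof}

\section{Preliminaries: Interpretations and Automorphisms}\label{sec:logic}

\subsection{Earlier results}
We use the following facts from \cite{AKNS}. None of them depends on Section~6 of that paper.
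\begin{itemize}
\item[(F1)] Each f.g.\ ring has an interpretation in $\ZZ$, and for any two such interpretations the relation of coding the same element is definable in $\ZZ$ (Corollary~2.14, Lemma~2.26).
\item[(F2)] If $A$ is f.g.\ and reduced and $\Spec^\circ(A)$ is nonempty and connected, then $A\approx\ZZ$ (Corollary~4.14, Theorem~4.18).
\item[(F3)] Let $A$, $B$ be nonzero noetherian rings and $C$ a finite ring. Then $A\times C\approx A$, and $A\times_CB\approx A\times B$ for any surjections $A\to C$, $B\to C$ (Lemmas~4.5,~4.6).
\item[(F4)] A f.g.\ ring $A$ is finite iff $\Spec^\circ(A)=\emptyset$ (Corollary~1.3).
\end{itemize}

Call a ring \emph{admissible} if it is f.g., or if it is small and interpretable in $\ZZ$. The uniqueness in (F1) holds for all admissible rings, since in any interpretation of a small ring $A$ the coordinates relative to a basis of $A_\QQ$ are definable by G\"odel coding. So we may call a relation on an admissible ring \emph{arithmetical} if its set of codes is definable in $\ZZ$. An infinite admissible ring is bi-interpretable with $\ZZ$ iff all arithmetical relations on it are definable; see \cite[Lemma~2.17]{AKNS}.

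\subsection{A large model}
We fix an elementary extension $\s\ZZ$ of $\ZZ$ which is $\aleph_1$-big in the sense of \cite[Sections~10.1--10.2]{Ho}, and put $H=\Aut(\s\ZZ)$. Thus $\s\ZZ$ is $\aleph_1$-saturated, finite tuples with the same type are conjugate under $H$, and $\s\ZZ$ is resplendent in the following sense:
\begin{itemize}
\item[(R)] If $a$ is a finite tuple and $\Sigma$ is a set of sentences, involving $a$ and a new relation symbol, which is consistent with $\operatorname{Th}(\s\ZZ,a)$, then some expansion of $\s\ZZ$ satisfies $\Sigma$.
\end{itemize}
Every arithmetical object $X$ has a counterpart $\s X$ given by the same formulas in $\s\ZZ$; we omit the star on maps. \emph{Transfer} refers to the elementarity of $\ZZ\subseteq\s\ZZ$. For example, $\s I=I\cdot\s A$ for each ideal $I$ of a f.g.\ ring $A$, and $\s W=\s\QQ\otimes_\QQ W$ for each finite-dimensional $\QQ$-vector space $W$. We write $\s A_\QQ$ for $\s(A_\QQ)$. The elements of $\s\QQ\setminus\QQ$ are transcendental.

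\begin{lemma}\label{lem:conjugates}
Given f.g.\ subfields $K$, $K'$ of $\s\QQ$, there is $h\in H$ such that $hK$ and $K'$ are algebraically independent over $\QQ$. In particular, the fixed field of $H$ is $\QQ$.
\end{lemma}
\begin{proof}
Let $a=(a_1,\dots,a_r)$ be a transcendence basis of $K$. Each formula in the type of $a$ defines a Zariski dense subset of $\QQ^r$, and no nonzero polynomial over $K'$ vanishes on such a set. By saturation the type of $a$ has a realization which is algebraically independent over $K'$.
\end{proof}

\subsection{Automorphism groups}
Let $A$ be admissible, with nilradical $N$. We write $\Gamma(A)$ for the group of ring automorphisms of $\s A$ fixing $A$ pointwise, and $G(A)$ for the normal subgroup of those which are the identity modulo $\s N$. The group $H$ acts on $\s A$ by elements of $\Gamma(A)$. If $A_\red\approx\ZZ$, then each element of $\Gamma(A_\red)$ preserves all arithmetical relations, and so comes from $H$. Therefore
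\begin{equation}\label{eq:GH}
A_\red\approx\ZZ\quad\Longrightarrow\quad\Gamma(A)=G(A)\cdot H.
\end{equation}

The next lemma is a form of Svenonius' theorem.

\begin{lemma}\label{lem:Svenonius}
If $X\subseteq A^n$ is arithmetical and $\s X$ is $\Gamma(A)$-invariant, then $X$ is definable in $A$.
\end{lemma}
\begin{proof}
If $X$ is not definable, compactness gives a tuple in $\s X$ and a tuple outside $\s X$ with the same type over $A$ in the ring $\s A$. In a suitable elementary extension of $\s\ZZ$, they are conjugate under an automorphism over $A$ of the corresponding ring. By (R), some element of $\Gamma(A)$ moves $\s X$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $U$ be an admissible definable subring of $A$. Suppose that there is a surjection $g\colon M\to A$ with $M\subseteq U^k$ which is definable in $A$, and that each element of $\Gamma(U)$ extends to an element of $\Gamma(A)$. Then $A\approx U$.
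\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Svenonius}, each relation on $U$ which is definable in $A$ is definable in $U$. Hence $g$ interprets $A$ in $U$. Its composites with the tautological interpretation of $U$ in $A$ are $g$, which is definable in $A$, and the restriction of $g$ to $g^{-1}(U)$, which is definable in $U$.
\end{proof}

\section{Vanishing of Derivations}\label{sec:rigid}

\noindent
This section is devoted to the following theorem and its first consequences. Its proof uses only transfer, so it is valid for every elementary extension of $\ZZ$.

\begin{theorem}\label{thm:rigid}
Let $R$ be a f.g.\ domain which has positive characteristic or dimension at least $2$. Then every derivation $\s R\to\s R$ which vanishes on $R$ is zero.
\end{theorem}

\subsection{A rigid family of identities}
Let $\Phi(T,S)=TS(T^2-S^2)$, and let $\Phi_1$, $\Phi_2$ be its partial derivatives.

\begin{lemma}\label{lem:Lattes}
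For each odd $n\geq1$ there are homogeneous $X,Y,W,P\in\ZZ[T,S]$, computable from $n$, such that
\begin{equation}\label{eq:Lattes}
\Phi(X,SY)=\Phi(T,S)\,W^2,\qquad TY-n^2X=SP.
\end{equation}
Moreover, $X$ and $SY$ have degree $n^2$ and no common zero in $\mathbb P^1(\overline\QQ)$, $X\equiv T^{n^2}\bmod S$, and $\deg W=2n^2-2$.
\end{lemma}
\begin{proof}
Multiplication by $n$ on the elliptic curve $y^2=x^3-x$ has the form
$$(x,y)\mapsto\big(\alpha(x)/\beta(x),\,y\,r(x)\big),$$
where $r\in\QQ(x)$, and $\alpha,\beta\in\ZZ[x]$ have no common root and have leading terms $x^{n^2}$ and $n^2x^{n^2-1}$, respectively \cite[Section~3.2]{Wa}. The equation of the curve gives
$$\alpha\beta(\alpha^2-\beta^2)=(x^3-x)\,(r\beta^2)^2.$$
Since $x^3-x$ is monic and squarefree, $r\beta^2$ lies in $\ZZ[x]$, and its degree is $2n^2-2$. Let $X$, $Y$, $W$ be the homogenizations of $\alpha$, $\beta$, $r\beta^2$. The leading terms show that $S$ divides $TY-n^2X$.
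\end{proof}

\noindent
We now linearize \eqref{eq:Lattes}, keeping $T$ and $S$ fixed and allowing the coefficient $n^2$ to vary by $u$.

\begin{lemma}\label{lem:linearized}
Let $R$ be a f.g.\ domain of characteristic zero and dimension at least~$2$, let $n\geq1$ be odd, and let $u\in R$. Suppose that for all $t,s\in R$ there are $\xi,\eta,\zeta,\pi\in R$ such that
\begin{align}
\Phi_1(x,sy)\,\xi+\Phi_2(x,sy)\,s\eta&=2\,\Phi(t,s)\,w\zeta,\label{eq:lin1}\\
t\eta-n^2\xi-xu&=s\pi,\label{eq:lin2}
\end{align}
where $x$, $y$, $w$ are the values of $X$, $Y$, $W$ at $(t,s)$. Then $u=0$.
\end{lemma}
\begin{proof}
As $\Phi$ is squarefree, $\Phi_1$ and $\Phi_2$ have no common zero in $\mathbb P^1(\overline\QQ)$. Hence neither do $\Phi_1(X,SY)$ and $\Phi_2(X,SY)$, so the ideal these generate in $\ZZ[T,S]$ contains $\rho T^e$ and $\rho S^e$ for some integers $\rho,e\geq1$. Choose a nonzero $g\in R$ with $R[g^{-1}]$ smooth over $\ZZ$. Since $R$ is a Jacobson domain, the maximal ideals not containing $\rho g$ have intersection zero. Let $\fm$ be one of them; it suffices to show $u\in\fm$.

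The local ring $\cO=R_\fm$ is regular of dimension $\dim R\geq2$, and in particular factorial. Choose $t,s\in\fm$ forming part of a regular system of parameters of $\cO$, so that they are non-associated primes of $\cO$. Take $\xi,\eta,\zeta,\pi$ as in the hypothesis and put $\Delta=x\eta-y\xi$. By Euler's identity and \eqref{eq:Lattes},
$$x\,\Phi_1(x,sy)+sy\,\Phi_2(x,sy)=4\,\Phi(t,s)\,w^2.$$
Combining this with \eqref{eq:lin1} gives
\begin{align*}
\Phi_1(x,sy)\,s\Delta&=\Phi(t,s)\,w\cdot(4ws\eta-2sy\zeta),\\
\Phi_2(x,sy)\,s\Delta&=\Phi(t,s)\,w\cdot(2x\zeta-4w\xi).
\end{align*}
As $\rho$ is a unit of $\cO$, the element $\Phi(t,s)w$ divides both $t^e\cdot s\Delta$ and $s^e\cdot s\Delta$ in $\cO$. Hence it divides $s\Delta$, that is,
$$\Delta=t(t^2-s^2)\,wz\qquad\text{for some $z\in\cO$.}$$
Now compute in the domain $\cO/s\cO$. There $ty=n^2x$, so \eqref{eq:lin2} yields
$$t^4wz=t\Delta=x(n^2\xi+xu)-n^2x\xi=x^2u.$$
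In this domain $x^2=t^{2n^2}\neq0$, while $w$ is a multiple of $t^{2n^2-2}$. Cancelling $t^{2n^2}$, we obtain $u\in(t^2,s)\cO$, and so $u\in\fm$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Let $D$ be a derivation of $\s R$ vanishing on $R$. If $R$ has characteristic $p>0$, then there are $e_1,\dots,e_r\in R$ such that each element of $R$ has the form $\sum_ix_i^pe_i$. The same holds in $\s R$, so $D=0$.

Suppose $R$ has characteristic zero. We first show $D(\s\ZZ)=0$. Let $\nu\in\s\ZZ$ be odd and positive, and let $t,s\in\s R$. Evaluation and partial differentiation of polynomials are arithmetical, so for $f\in\s(\ZZ[T,S])$ we can put
$$\delta(f)=D\big(f(t,s)\big)-\frac{\partial f}{\partial T}(t,s)\,D(t)-\frac{\partial f}{\partial S}(t,s)\,D(s).$$
This map is additive and satisfies
$$\delta(fg)=f(t,s)\delta(g)+g(t,s)\delta(f),\qquad\delta(T)=\delta(S)=0,\qquad\delta(\nu^2)=D(\nu^2).$$
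Let $X,Y,W,P\in\s(\ZZ[T,S])$ be given by Lemma~\ref{lem:Lattes} for $n=\nu$. The identities \eqref{eq:Lattes} are ordinary polynomial relations among $T,S,X,Y,W,P,\nu^2$. Applying $\delta$ to them gives \eqref{eq:lin1} and \eqref{eq:lin2} with $(\xi,\eta,\zeta,\pi)=(\delta X,\delta Y,\delta W,\delta P)$ and $u=D(\nu^2)$. Since $t$, $s$ were arbitrary, the transfer of Lemma~\ref{lem:linearized} gives $D(\nu^2)=0$, so $D(\nu)=0$. The odd positive elements generate $\s\ZZ$ additively, so $D(\s\ZZ)=0$.

By Noether Normalization there are algebraically independent $y_1,\dots,y_d\in R$ and elements $e_1,\dots,e_r\in R$ which generate $R_\QQ$ as a $\QQ[y]$-module. For $\alpha\in\ZZ^d$ let $I_\alpha$ be the ideal of $R_\QQ$ generated by the $y_j-\alpha_j$. Since $R_\QQ$ embeds in a free $\QQ[y]$-module, $\bigcap_\alpha I_\alpha=0$. Given $f\in\s R$ and $\alpha\in\s\ZZ^d$, transfer provides an equation
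$$mf=\sum_in_ie_i+\sum_j(y_j-\alpha_j)g_j\qquad(m,n_i\in\s\ZZ,\ m\neq0,\ g_j\in\s R).$$
Applying $D$ shows $D(f)\in\s I_\alpha$. This holds for all $\alpha\in\s\ZZ^d$, so $D(f)=0$. \qed

\subsection{Consequences}

\begin{cor}\label{cor:sufficient}
If $A$ is f.g., $\Spec^\circ(A)$ is nonempty and connected, and $V(A)=0$, then $A\approx\ZZ$.
\end{cor}
\begin{proof}
Take $I_j$ and $\fp_j$ as in Lemma~\ref{lem:filtration}. Each $A/\fp_j$ is isomorphic as a module to a nilpotent ideal of $A$. As $V(A)=0$, it cannot have characteristic zero and dimension one, so Theorem~\ref{thm:rigid} applies to it. Let $\sigma\in G(A)$, and suppose $\sigma$ is the identity modulo $\s I_{j+1}$. Then $\sigma-\id$ induces a derivation $\s A\to\s(I_{j+1}/I_j)$ vanishing on $A$. This derivation is $A$-linear, so it kills $\s\fp_j=\fp_j\cdot\s A$. Its coordinates are therefore derivations of $\s(A/\fp_j)$ vanishing on $A/\fp_j$, and so they are zero. Thus $\sigma$ is the identity modulo $\s I_j$. By descending induction $G(A)=1$. Now (F2) and \eqref{eq:GH} give $\Gamma(A)=H$, and by Lemma~\ref{lem:Svenonius} all arithmetical relations on $A$ are definable.
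\end{proof}

\begin{example}
Let $R=\ZZ[x]$ and $A=R[\epsilon]/(\epsilon^2)$. One can write down a definition of $\ZZ$ in $A$ without using nonstandard models. By (F2), arithmetical conditions on residues modulo $\epsilon$ are definable in $A$. Let $v=n+b\epsilon$, with $n\geq1$ odd and $b\in R$. Consider the following definable condition on $v$: for all $t,s\in A$ there are $x',y',w',p'\in A$, congruent modulo $\epsilon$ to the values of $X,Y,W,P$ at $(t,s)$, such that
$$\Phi(x',sy')=\Phi(t,s)\,w'^2,\qquad ty'-v^2x'=sp'.$$
It holds if $b=0$. Conversely, if it holds, then subtracting \eqref{eq:Lattes} evaluated at $(t,s)$ gives \eqref{eq:lin1} and \eqref{eq:lin2} in $R$ with $u=2nb$, so $b=0$. This defines the odd positive integers, and hence $\ZZ$.
\end{example}

\begin{remark*}
Theorem~\ref{thm:rigid} contradicts \cite[Corollary~6.3]{AKNS}, which is deduced from Lemma~6.2 there. The proof of that lemma constructs a map $D\colon R\to R^{\mathcal U}$ into an ultrapower which is a derivation relative to the diagonal embedding $\Delta_R$. It then passes to ultralimits, identifying those of $R$ and $R^{\mathcal U}$. The resulting map satisfies the Leibniz rule relative to the ultralimit of $\Delta_R$. But the latter is not the identity, because $(\Delta_R)^{\mathcal U}$ and $\Delta_{R^{\mathcal U}}$ are different embeddings of $R^{\mathcal U}$ into $(R^{\mathcal U})^{\mathcal U}$.
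\end{remark*}

\section{Derivations of the Nonstandard Integers}\label{sec:derivations}

\noindent
In view of the last remark, even the existence of one nonzero derivation of $\s\ZZ$ needs a new proof. We shall need the following stronger statement.

\begin{theorem}\label{thm:derivations}
Let $a_1,\dots,a_r\in\s\ZZ$ be algebraically independent. There are a nonzero $\kappa\in\s\ZZ$ and derivations $\delta_1,\dots,\delta_r\colon\s\ZZ\to\s\ZZ$ with $\delta_i(a_i)=\kappa$ and $\delta_i(a_j)=0$ for $j\neq i$.
\end{theorem}

\subsection{Bounding denominators}
The point of the next lemma is that the multiplier lies in the smaller ring. The proof is a variant of the usual valuative test for integral dependence on an ideal; compare \cite[Chapters~7 and~10]{HS}.

\begin{lemma}\label{lem:denominators}
Let $P\subseteq R$ be f.g.\ subrings of $\s\ZZ$, and let $\partial\colon P\to P$ be a derivation. For some nonzero $f\in P$, the map $f\partial$ extends to a derivation $R\to\s\ZZ$.
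\end{lemma}
\begin{proof}
Write $R=P[y]$ with $y=(y_1,\dots,y_m)$, and let $g_1,\dots,g_l\in P[Y]$ generate the ideal of relations of $y$. Let $M$ be their Jacobian matrix at $y$, and let $w$ be the column with entries $-g_i^\partial(y)$, where $g_i^\partial$ results from applying $\partial$ to the coefficients of $g_i$. We have to solve $Mv=fw$ with $v\in\s\ZZ^m$.

Since $\partial$ extends to $\Frac(R)$, the matrices $M$ and $(M|w)$ have the same rank $\rho$. We may assume $\rho>0$. Let $\mu_1,\dots,\mu_q$ be the nonzero $\rho\times\rho$ minors of $M$, and let $\mu$ generate the ideal of $\s\ZZ$ generated by them. By the Smith normal form and transfer, $Mv=fw$ is solvable as soon as $\mu$ divides $f\mu'$ for each $\rho\times\rho$ minor $\mu'$ of $(M|w)$.

Put $k=\Frac(P)$ and $R_i=R[\mu_1/\mu_i,\dots,\mu_q/\mu_i]$. Let $B_i$ be the normalization of $k\otimes_PR_i$, a normal f.g.\ $k$-algebra. Let $\cO$ be the localization of $B_i$ at a prime of height one. It is regular and $k$ has characteristic zero, so $\cO$ is formally smooth over $k$. Hence $\partial$ extends to a derivation $\cO\to\cO$, and $Mv=w$ is solvable over $\cO$. It follows that each $\mu'$ lies in $(\mu_1,\dots,\mu_q)\cO=\mu_i\cO$. As $B_i$ is normal, we get $\mu'/\mu_i\in B_i$. Clearing denominators, we find a nonzero $f\in P$ such that $f\mu'/\mu_i$ is integral over $R_i$ for all $i$ and all $\mu'$.

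Let now $\cO'$ be a valuation ring of $\s\QQ$ containing $\s\ZZ$, and choose $i$ with $\mu_i\cO'=\mu\cO'$. Then $R_i\subseteq\cO'$, so $f\mu'/\mu\in\cO'$. By transfer $\s\ZZ$ is integrally closed, so it is the intersection of these valuation rings. Thus $\mu$ divides $f\mu'$.
\end{proof}

\subsection{Extending derivations}
Let $P$ be a f.g.\ subring of $\s\ZZ$. Call a derivation $P\to\s\ZZ$ \emph{good} if it extends to a derivation $R\to\s\ZZ$ for every f.g.\ ring $R$ with $P\subseteq R\subseteq\s\ZZ$. By saturation, some nonzero $\kappa\in\s\ZZ$ is divisible by all nonzero elements of $P$. For such $\kappa$, Lemma~\ref{lem:denominators} shows that $\kappa\partial$ is good for every derivation $\partial\colon P\to P$.

\begin{lemma}\label{lem:good}
Let $\delta\colon P\to\s\ZZ$ be good and $b\in\s\ZZ$. Then $\delta$ has a good extension to $P[b]$.
\end{lemma}
\begin{proof}
If $b$ is algebraic over $P$, then $\delta$ has exactly one extension to $P[b]$, which is therefore good. Suppose $b$ is transcendental over $P$. Choose $\kappa\neq0$ such that the derivation $\kappa\,\partial/\partial b$ of $P[b]$ is good, and let $a$ be a finite tuple generating $P$.

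Let $g$ be a finite system of polynomials over $\ZZ$, and $y$ a tuple in $\s\ZZ$ with $g(a,b,y)=0$. Let $C(g,y)$ be the set of $w\in\s\ZZ$ such that, for some tuple $v$ in $\s\ZZ$, the Jacobian matrix of $g$ at $(a,b,y)$ annihilates $(\delta a,w,v)$. Any two of these sets $C(g,y)$, $C(g',y')$ meet, because $\delta$ extends to $P[b,y,y']$. Each is a coset of a definable ideal of $\s\ZZ$. That ideal contains $\kappa$, because $\kappa\,\partial/\partial b$ extends to $P[b,y]$.

In $\ZZ$, pairwise intersecting residue classes whose moduli divide a fixed nonzero integer have a common element. By transfer, this holds for definable families in $\s\ZZ$. The sets $C(g,y)$ form a definable family when $g$ ranges over finitely many systems and $y$ over all solutions. So by saturation some $w$ lies in $C(g,y)$ for all $g$ and $y$. Extend $\delta$ by $b\mapsto w$. Taking for $g$ generators of the ideal of relations of $(a,b,y)$, we see that this derivation extends to any $P[b,y]$.
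\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivations}]
Choose $\kappa\neq0$ divisible by all nonzero elements of $P_0=\ZZ[a_1,\dots,a_r]$, and fix $i$. Starting from $\kappa\,\partial/\partial a_i$, Lemma~\ref{lem:good} lets us build f.g.\ subrings $P_0\subseteq P_1\subseteq\cdots$ of $\s\ZZ$ with compatible good derivations. By bookkeeping we arrange that their union is closed under the resulting derivation and under all $\emptyset$-definable functions of $\s\ZZ$. As $\ZZ$ has definable Skolem functions, the union is an elementary substructure of $\s\ZZ$. It contains $a_1,\dots,a_r,\kappa$ and carries a derivation with the required values. By (R), so does $\s\ZZ$.
\end{proof}

\noindent
For a small admissible ring $C$, we let a derivation $\delta$ of $\s\ZZ$ act on $\s C_\QQ=\s\QQ\otimes C_\QQ$ as $\delta\otimes\id$. This is a derivation vanishing on $C$.

\begin{lemma}\label{lem:preserve}
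If $C$ is a small f.g.\ ring, then $\delta(\s E)\subseteq\s E$ for each ideal $E$ of $C$.
\end{lemma}
\begin{proof}
Assume $C\neq0$ and take $C_0$ as in Lemma~\ref{lem:small}. Then $\delta$ preserves $\s C_0=\s\ZZ\otimes C_0$. Each element of $\s C$ has the form $y/u$ with $y,u\in\s C_0$ and $u$ a unit of $\s C$. So $\delta$ preserves $\s C$ by the quotient rule, and hence also $\s E=E\cdot\s C$.
\end{proof}

\noindent
The case $E=C$ completes the proof of the dichotomy stated in the introduction.

\section{Normal Forms}\label{sec:normal}

\noindent
In this section we prove that rings with the same invariants are bi-interpretable.

\subsection{The connected case}

\begin{prop}\label{prop:connected}
Let $A$ be f.g.\ with $\Spec^\circ(A)$ nonempty and connected. Let $E$ be as in Lemma~\ref{lem:EJ}, and let $F$ be a subring of finite index of $E$. Then $A\approx\ZZ\oplus F$.
\end{prop}
\begin{proof}
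If $E=0$, this is Corollary~\ref{cor:sufficient}. Suppose $E\neq0$, so that $A$ has characteristic zero, and let $U=\ZZ+F\cong\ZZ\oplus F$. Take $J$ as in Lemma~\ref{lem:EJ} and put $C=A/J$, with residue map $a\mapsto\overline a$. Then $A$ embeds in $(A/E)\times C$. Both $E$ and $U$ embed in $C$, and we identify them with their images. We check the hypotheses of Lemma~\ref{lem:criterion}.

Take $n\geq1$ with $nE\subseteq F$. By Corollary~\ref{cor:sufficient}, $A/nE\approx\ZZ$. The sets $F$ and $U$ are preimages of arithmetical subsets of $A/nE$, so they are definable in $A$.

Likewise $A/E\approx\ZZ$, so there is a definable bijection $\beta$ from the prime ring of $A/E$ onto $A/E$. Let $e_1,\dots,e_r\in C$ be a basis of $C_\QQ$. For $u,m,n_1,\dots,n_r\in U$ with $m\notin F$, consider the conditions
$$a+E=\beta(u+E),\qquad m\,\overline a=\sum_in_ie_i$$
on $a\in A$. As $m$ is a unit of $C_\QQ$, at most one $a$ satisfies them, and every $a$ arises in this way. This gives a definable surjection from a subset of $U^{r+2}$ onto $A$.

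By \eqref{eq:GH} applied to $U$, it remains to extend each $\tau\in G(U)$ to $\s A$. First extend $\tau$ to the total ring of fractions $\s U_\QQ$ of $\s U$. Define a ring endomorphism $\tau'$ of $\s C_\QQ=\s\QQ\otimes C_\QQ$ by $\tau'(q\otimes x)=\tau(q)x$. It fixes $C$, and it extends $\tau$ because $\tau$ fixes $U$. We claim that
$$\tau'(x)-x\in\s E\qquad\text{for all $x\in\s C$.}$$
With $C_0$ as in Lemma~\ref{lem:small}, this is clear for $x\in\s C_0=\s\ZZ\otimes C_0$. In general $x=y/u$ with $y,u\in\s C_0$ and $u$ a unit of $\s C$. Since $\s E$ is nilpotent, $\tau'(u)\in u+\s E$ is also a unit of $\s C$, and the claim follows.

We can now define $\sigma\colon\s A\to\s A$ by $\sigma(a)=a+(\tau'(\overline a)-\overline a)$, reading the bracket as an element of $\s E\subseteq\s A$. This is the restriction of $\id\times\tau'$ to the subring $\s A$ of $\s(A/E)\times\s C$. So it is a ring endomorphism which fixes $A$ and extends $\tau$. The map $\sigma-\id$ is $A$-linear with image in $E\cdot\s A$, hence nilpotent. Thus $\sigma$ is bijective.
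\end{proof}

\subsection{Separating the components}
A finite product of nonzero rings is bi-interpretable with the many-sorted structure formed by its factors. Hence $\approx$ is compatible with such products.

\begin{lemma}\label{lem:components}
Let $A$ be f.g.\ and infinite, and let $X_1,\dots,X_c$ be the components of $\Spec^\circ(A)$. There are quotients $A_i$ of $A$ with $\Spec^\circ(A_i)=X_i$ such that $A\approx A_1\times\dots\times A_c$ and $F_{X_i}(A_i)$ is commensurable with $F_{X_i}(A)$.
\end{lemma}
\begin{proof}
Fix a primary decomposition of the zero ideal. For $i\geq1$ let $I_i$ be the intersection of the primary components with radical in $X_i$. Let $I_0$ be the intersection of those with maximal radical, with $I_0=A$ if there are none. Put $A_i=A/I_i$. The non-maximal primes containing a given non-maximal prime form an irreducible set, so $\Spec^\circ(A_i)=X_i$ for $i\geq1$. By (F4) the ring $A_0$ is finite, and so is $A/(I_i+I_{<i})$ for $i\geq1$, where $I_{<i}=I_0\cap\dots\cap I_{i-1}$. Thus $A/(I_i\cap I_{<i})$ is a fiber product of $A_i$ and $A/I_{<i}$ over a finite ring. By induction and (F3), $A\approx A_1\times\dots\times A_c$, and $A$ has finite index in $A_0\times\dots\times A_c$. Hence $A_\QQ=\prod_{i\geq1}(A_i)_\QQ$ and $V_{X_i}(A)=V(A_i)$, and the last assertion follows.
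\end{proof}

\noindent
The ``if'' direction of the main theorem is now immediate. All nonzero finite rings are bi-interpretable with one another, since parameters are allowed. For infinite rings, Lemma~\ref{lem:components} reduces us to the case of one component. There the ideals given by Lemma~\ref{lem:EJ} for $A$ and for $B$ contain copies of finite index of the same ring $F$, and $A\approx\ZZ\oplus F\approx B$ by Proposition~\ref{prop:connected}.

\section{Recovering the Invariants}\label{sec:invariance}

\noindent
We turn to the converse. Let $A\approx B$ be f.g.\ rings. If one is finite, so is the other, so we may assume both are infinite. By the previous section we can replace them by
$$U=\prod_{i=1}^cU_i,\quad U_i=\ZZ\oplus E_i,\qquad\text{and}\qquad U'=\prod_{i=1}^{c'}U'_i,\quad U_i'=\ZZ\oplus E'_i,$$
where the $E_i$ and $E'_i$ come from Lemma~\ref{lem:EJ} and represent the invariants of $A$ and $B$. Put $E=\bigoplus_iE_i$, $V_i=(E_i)_\QQ$, $V=\bigoplus_iV_i$ and $Z_i=U_i/E_i\cong\ZZ$, and use primes for the corresponding objects of $U'$. Fix $e\geq2$ with $E^e=0$ and $(E')^e=0$. We embed $\s\ZZ$ diagonally in $\s U$ and $\s U'$. By Lemma~\ref{lem:preserve}, each derivation of $\s\ZZ$ preserves $\s E$ and $\s U$. For $h\in H$, let $h_j\in\Gamma(U)$ act as $h$ on $\s U_j$ and trivially on the other factors.

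Let $f\colon M\to U'$, with $M\subseteq U^k$, be one half of a bi-interpretation. It induces an isomorphism
$$\theta\colon\Gamma(U)\to\Gamma(U'),\qquad\theta(\sigma)\big(f(u)\big)=f(\sigma u)\quad(u\in\s M).$$
Since $U'$ is admissible, $f$ is arithmetical. Hence $\theta(h)=h$ for $h\in H$, acting diagonally on both sides.

\subsection{Copies of arithmetic}

\begin{lemma}\label{lem:copies}
Each copy of the ring $\ZZ$ interpreted in $U$ is definably isomorphic to exactly one of $Z_1,\dots,Z_c$.
\end{lemma}
\begin{proof}
For $h\neq1$, the automorphism $h_i$ acts nontrivially on $\s Z_i$ and trivially on the other $\s Z_j$. This gives uniqueness.

Fix $i$. Put $I_0=0$, and for $m\geq1$ let $I_m$ be the annihilator of $E_i^m$ in $U_i$; thus $I_e=U_i$. As $U_i$ is small, $I_m$ is the annihilator of a finite set, hence definable. The group $I_{m+1}/I_m$ is small and killed by $E_i$, so the action of $Z_i$ on it is definable. Rational coordinates relative to a basis therefore give a definable injection of it into $Z_i$. Consequently every power of $U$ has a chain of definable subgroups $U^n=K_0\supseteq\dots\supseteq K_s=0$ in which each $K_t/K_{t+1}$ injects definably into some $Z_i$.

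Let $\mathcal N$ be the set of nonnegative elements of an interpreted copy of $\ZZ$, and $g$ a definable partial map from some $U^n$ onto $\mathcal N$. Let $t$ be maximal such that $g$ takes infinitely many values on some coset $Y$ of $K_t$; then $t<s$. To each coset of $K_{t+1}$ in $Y$ which meets the domain of $g$, assign the largest value of $g$ on it. We obtain a definable partial map from some $Z_i$ to $\mathcal N$ with infinite image. The increasing enumeration of this image is definable, by coding finite sequences in $\mathcal N$. Taking first preimages in the ordering $0,1,-1,2,\dots$ of $Z_i$ then gives a definable injection $\beta\colon\mathcal N\to Z_i$.

Now $x\in\mathcal N$ and a nonnegative $m\in Z_i$ represent the same integer iff there is a sequence $z_0,\dots,z_m$, coded in $Z_i$, with $z_0=\beta(0)$, $z_m=\beta(x)$, and $z_{j+1}=\beta(\beta^{-1}(z_j)+1)$ for $j<m$. This defines the required isomorphism.
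\end{proof}

\noindent
Applying the lemma to $U$ and to $U'$, we see that $c=c'$, and that after renumbering, the copy of $Z_i'$ interpreted in $U$ is definably isomorphic to $Z_i$. So $\sigma\in\Gamma(U)$ is trivial on $\s Z_i$ iff $\theta(\sigma)$ is trivial on $\s Z_i'$. In particular, $\theta$ maps $G(U)$ onto $G(U')$.

\subsection{Passing to Lie algebras}
Let $L$ be the set of derivations $\s U\to\s E$ which vanish on $U$. It is a $\s\ZZ$-module and a Lie ring, and it contains $x\delta$ for each $x\in\s E$ and each derivation $\delta$ of $\s\ZZ$. Every $D\in L$ extends uniquely to $\s U_\QQ=\s\QQ\otimes U_\QQ$ and is determined by its restriction to $\s\ZZ$. It maps $\s\QQ\otimes V^j$ into $\s\QQ\otimes V^{j+1}$, where $V^j$ is the $j$th power of the ideal $V$. The same is true of $\sigma-\id$ for $\sigma\in G(U)$. So any product of $e$ such operators is zero, and the series $\exp D$ and $\log\sigma$ are finite.

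\begin{lemma}
$L$ is a nilpotent Lie algebra over $\QQ$, and $\exp\colon L\to G(U)$ is bijective.
\end{lemma}
\begin{proof}
For $n\geq1$ the group $U/nU$ is finite, so $\s U=U+n\,\s U$. Hence $D(\s U)\subseteq n\,\s E$ for $D\in L$, that is, $D/n\in L$. Thus $D^j/j!$ maps $\s U$ into $\s E$ for $j\geq1$, and $\exp D\in G(U)$. Conversely, for $\sigma\in G(U)$ the derivation $e!\log\sigma$ lies in $L$, and hence so does $\log\sigma$.
\end{proof}

\noindent
By the inverse Baker--Campbell--Hausdorff formulas, the sum and bracket of a nilpotent Lie algebra over $\QQ$ can be expressed through products and rational powers in the associated group \cite[Chapter~10]{Khukhro}. Therefore
$$\Theta:=\log\circ\,\theta\circ\exp\colon L\to L'$$
is an isomorphism of Lie algebras over $\QQ$. It satisfies
\begin{equation}\label{eq:equivariance}
\Theta(\sigma D\sigma^{-1})=\theta(\sigma)\,\Theta(D)\,\theta(\sigma)^{-1}\qquad(\sigma\in\Gamma(U),\ D\in L).
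\end{equation}

\subsection{Differential forms of bounded length}
We want to show that $\Theta$ comes from a linear map $V\to V'$. Let $\Omega$ be the space of K\"ahler differentials of the abstract field $\s\QQ$ over $\QQ$, with its natural action of $H$.

\begin{lemma}\label{lem:forms}
Let $\omega\colon\s\ZZ\to\Omega$ be an $H$-equivariant derivation. Suppose there is $l\in\NN$ such that each $\omega(\nu)$ is a sum of at most $l$ terms $x\,dy$ with $x,y\in\s\QQ$. Then there is $q\in\QQ$ with $\omega(\nu)=q\,d\nu$ for all $\nu$.
\end{lemma}
\begin{proof}
The $2$-forms $d\omega(\nu)$ make up an additive group, and each has vanishing $(l+1)$st exterior power. If $\eta_1,\dots,\eta_m$ belong to this group, then the polynomial map $t\mapsto(\sum_jt_j\eta_j)^{l+1}$ vanishes on $\ZZ^m$, hence on $\s\QQ^m$. So $\eta^{l+1}=0$ for all $\eta$ in the $\s\QQ$-span $\mathcal W$ of the group. The space $\mathcal W$ is $H$-invariant. Since
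$$d\omega(\nu^2)=2\,d\nu\wedge\omega(\nu)+2\nu\,d\omega(\nu),$$
it contains $\eta=d\nu\wedge\omega(\nu)$ for each $\nu$.

Suppose $\eta\neq0$. The forms $d\nu$ and $\omega(\nu)$ are defined over a f.g.\ subfield $K$. By Lemma~\ref{lem:conjugates} there are $g_0,\dots,g_l\in H$ such that the fields $g_jK$ are algebraically independent. Then the $2l+2$ forms $g_j(d\nu)$, $g_j(\omega(\nu))$ are linearly independent, so $(\sum_jg_j\eta)^{l+1}\neq0$. This is a contradiction.

Hence for nonstandard $\nu$ we have $\omega(\nu)=q(\nu)\,d\nu$ with $q(\nu)\in\s\QQ$. If $\nu$, $\nu'$ are algebraically independent, additivity gives $q(\nu)=q(\nu+\nu')=q(\nu')$. Any two nonstandard elements are both independent of some third one, so $q$ is constant. Its value is fixed by $H$, hence rational. For standard $\nu$ both $\omega(\nu)$ and $d\nu$ vanish.
\end{proof}

\begin{prop}\label{prop:linear}
There is a $\QQ$-linear map $\phi\colon V\to V'$ such that $\Theta(D)(\nu)=\phi(D\nu)$ for all $D\in L$ and $\nu\in\s\ZZ$.
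\end{prop}
\begin{proof}
Fix $\nu$, and take $u\in\s M$ with $f(u)=\nu$. Write the coordinates of the $k$ entries of $u$, relative to a basis of $U_\QQ$, as fractions of elements of $\s\ZZ$. From the numerators and denominators choose a maximal algebraically independent tuple $a=(a_1,\dots,a_r)$. Then $r\leq l:=2k\dim_\QQ U_\QQ$, a bound independent of $\nu$.

If $D\in L$ and $Da=0$, then $Du=0$. So $\exp D$ fixes $u$, hence $\exp\Theta(D)$ fixes $\nu$, and $\Theta(D)(\nu)=0$. It follows that
$$\Lambda=\big\{\big(Da,\Theta(D)(\nu)\big):D\in L\big\}\subseteq(\s V)^{\oplus r}\times\s V'$$
is the graph of an additive map $\lambda$. We claim that $\lambda$ is the restriction of a $\s\QQ$-linear map.

For $m\in\ZZ$ we have $f(\exp(mD)u)=\exp(m\Theta(D))(\nu)$. The right side is a polynomial in $m$ of degree less than $e$, with linear coefficient $\Theta(D)(\nu)$. By interpolation there are rational numbers $q_m$, depending only on $e$, with
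$$\Theta(D)(\nu)=\sum_{m=0}^{e-1}q_m\,f\big(\exp(mD)u\big).$$
So membership in $\Lambda$ is expressed by the existence of a relation on $\s\ZZ$, namely the graph of $D$, satisfying first-order conditions with parameters $a$, $u$. By (R), $\Lambda$ is defined by the consequences of these conditions in the language of rings; thus it is type-definable over $a$, $u$. A function with definable domain and type-definable graph, both over finitely many parameters, is definable: by saturation the complement of its graph is type-definable too. Hence the restriction of $\lambda$ to any definable subset of its domain is definable in $\s\ZZ$.

The domain of $\lambda$ is a $\s\ZZ$-module. It contains $\kappa(\s E)^{\oplus r}$, where $\kappa\neq0$ is given by Theorem~\ref{thm:derivations}, as one sees by taking $D=\sum_ix_i\delta_i$. For each $v$ in the domain, the restriction of $\lambda$ to $\kappa(\s E)^{\oplus r}+\s\ZZ\,v$ is therefore definable and additive. An additive map from a subgroup of $V^{\oplus r}$ to $V'$ is given by a rational matrix. So by transfer this restriction is given by a matrix over $\s\QQ$. The matrix does not depend on $v$, because $\kappa(\s E)^{\oplus r}$ spans $(\s V)^{\oplus r}$. This proves the claim.

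Pair $\Omega\otimes_\QQ\Hom_\QQ(V,V')$ with $L$ by $\langle x\,dy\otimes\psi,D\rangle=x\,\psi(Dy)$. An element which pairs to zero with all of $L$ is zero: express it through differentials of algebraically independent elements of $\s\ZZ$, and use the derivations $x\delta_i$ from Theorem~\ref{thm:derivations}. By the claim, for each $\nu$ there is thus a unique $\omega(\nu)\in\Omega\otimes_\QQ\Hom_\QQ(V,V')$ with
$$\Theta(D)(\nu)=\langle\omega(\nu),D\rangle\qquad\text{for all $D\in L$,}$$
and its matrix entries are linear combinations of $da_1,\dots,da_r$. By uniqueness, $\omega$ is a derivation, and it is $H$-equivariant by \eqref{eq:equivariance} and $\theta(h)=h$. Applying Lemma~\ref{lem:forms} to each matrix entry gives $\omega(\nu)=d\nu\otimes\phi$ for a fixed $\phi\in\Hom_\QQ(V,V')$.
\end{proof}

\subsection{Completing the proof of the main theorem}
Take $\phi$ as in Proposition~\ref{prop:linear}. For $x\in E$ and any derivation $\delta$ of $\s\ZZ$ we have
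\begin{equation}\label{eq:Theta}
\Theta(x\delta)=\phi(x)\,\delta,
\end{equation}
since both sides are derivations of $\s U'_\QQ$ which vanish on $U'$ and they agree on $\s\ZZ$. By Theorem~\ref{thm:derivations}, fix a derivation $\delta_0$ and an element $\nu\in\s\ZZ$ with $\kappa:=\delta_0(\nu)\neq0$.

\medskip
\noindent
{\it The map $\phi$ is an algebra isomorphism.}\/ Proposition~\ref{prop:linear} also applies to $\Theta^{-1}$ and yields $\phi'\colon V'\to V$. Evaluating $\Theta^{-1}\Theta(x\delta_0)=x\delta_0$ at $\nu$ gives $\phi'\phi=\id$, and symmetrically $\phi\phi'=\id$. For $x,y\in E$ we have
$$[x\delta_0,\,y\,\nu\delta_0]=xy\,\kappa\delta_0.$$
Applying $\Theta$ and using \eqref{eq:Theta}, we get $\phi(x)\phi(y)\,\kappa\delta_0=\phi(xy)\,\kappa\delta_0$. So $\phi(xy)=\phi(x)\phi(y)$.

\medskip
\noindent
{\it It has bounded denominators.}\/ For all $x\in\s E$ we have $\kappa\phi(x)=\Theta(x\delta_0)(\nu)\in\s E'$. By transfer there is an integer $n\geq1$ with $n\phi(E)\subseteq E'$. The same holds for $\phi^{-1}$.

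\medskip
\noindent
{\it It respects the factors.}\/ Let $x\in E_j$, let $i\neq j$, and suppose that the component $y$ of $\phi(x)$ in $V_i'$ is nonzero. Let $h\in H$, and let $\delta$ be a derivation of $\s\ZZ$. Since $h_j$ is trivial on $\s Z_i$, the automorphism $\theta(h_j)$ acts on $\s U'_i$ as some $g\in G(U_i')$. We have $h_j(x\delta)h_j^{-1}=x\cdot h\delta h^{-1}$. By \eqref{eq:equivariance} and \eqref{eq:Theta}, on the $i$th factor this gives
$$y\cdot(g\delta g^{-1})(\mu)=y\cdot(h\delta h^{-1})(\mu)\qquad(\mu\in\s\ZZ).$$
The ring $\s(U'_i)_\QQ$ is local with maximal ideal $\s V_i'$, so the annihilator of $y$ lies in $\s V_i'$. Also $(g\delta g^{-1})(\mu)\equiv\delta(\mu)\bmod\s V'_i$. Hence $h\delta h^{-1}=\delta$. Applied to $\delta_0$ and to $\nu\delta_0$, this yields $h(\nu)=\nu$ for all $h\in H$, which is impossible as $\nu$ is nonstandard. Thus $\phi(V_j)\subseteq V_j'$ for all $j$, and equality holds because $\phi$ is bijective.

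\medskip
\noindent
So for each $j$, the map $\phi$ restricts to an algebra isomorphism $V_j\to V'_j$ showing that $E_j$ and $E_j'$ are commensurable. The theorem and the corollary in the introduction are proved. \qed

\begin{examples}\label{ex:final}
\mbox{}
\begin{enumerate}
\item If $A$ is a nonzero f.g.\ ring without nontrivial idempotents, then $A[x]\approx\NN$, whatever its nilradical. Indeed, $A_\QQ[x]$ has no nonzero finite-dimensional ideal. Also $\Spec^\circ(A[x])$ is connected: if minimal primes $\fp$, $\fp'$ of $A$ lie in a maximal ideal $\fm$, then $\fp[x]$ and $\fp'[x]$ lie in the non-maximal prime $\fm[x]$.
\item An infinite f.g.\ ring which is reduced or has positive characteristic is bi-interpretable with $\ZZ^c$ for exactly one $c$, the number of components of $\Spec^\circ$.
\item The rings $\ZZ[\epsilon]/(\epsilon^n)$, $n\geq1$, are pairwise not bi-interpretable, since their invariants have different ranks. The same is true of the rings $\ZZ[1/p][\epsilon]/(\epsilon^2)$, $p$ prime, since the groups $\ZZ[1/p]$ are pairwise incommensurable.
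\item The dual numbers over $\ZZ[\sqrt{-1}]$ and over $\ZZ[\sqrt2]$ are both bi-interpretable with $\ZZ[x,y]/(x,y)^2$. In each case the invariant is $\ZZ^2$ with zero multiplication.
\end{enumerate}
\end{examples}

\end{document}
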